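\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\zb}{\overline{z}}
\newcommand{\lb}{\overline{\ell}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
\Large\textbf{On the two-loop integrals of the square lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
We prove that every convergent massless two-loop integral of the square lattice with rational numerator is a rational linear combination of $1$, $1/\pi$ and $1/\pi^2$. The proof uses contour integrals on the spectral curve of the Laplacian, a conservation law for products of three discrete harmonic functions, and Stokes' formula in a slit plane. We also evaluate the constant $G_1$ entering the three-loop beta function of the lattice $O(N)$ model: it equals $\frac1{48}+\frac1{4\pi^2}$.

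\vspace{.5cm}

Let $\Delta(p)=4-2\cos p_1-2\cos p_2$ be the symbol of the Laplacian of $\Z^2$, and let $dp$ be the Haar probability measure on $(\R/2\pi\Z)^2$. A (massless) \emph{two-loop integral} of the square lattice is an integral
\begin{equation}\label{eq I}
I=\iint \frac{P(p,q)}{\Delta(p)^{n_1}\,\Delta(q)^{n_2}\,\Delta(p+q)^{n_3}}\,dp\,dq,
\end{equation}
where $n_1,n_2,n_3\geq 1$ are integers and $P$ is a Laurent polynomial in $e^{ip_1},e^{ip_2},e^{iq_1},e^{iq_2}$.

The analogous integrals with one loop are governed by the potential kernel of the simple random walk, whose values lie in $\Q+\Q\pi^{-1}$ by the work of McCrea and Whipple \cite{MW}. With two loops, we know only of results on individual integrals. Priezzhev \cite{Pri} expressed the height probabilities of the Abelian sandpile through two integrals of the shape (\ref{eq I}). Their values were conjectured by Jeng, Piroux and Ruelle \cite{JPR}, then established by combinatorial methods in \cite{PPR}, \cite{KW} and by direct integration in \cite{CS}. Another example is the constant
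\begin{equation}\label{eq G1}
G_1=\frac14\iint \frac{\hat k_1^4+\hat k_2^4}{\Delta(k)^2}\cdot\frac{\Delta(p)+\Delta(q)-\Delta(k)}{\Delta(p)\Delta(q)}\,dp\,dq = 0.0461636\ldots,
\end{equation}
where $k=p+q$ and $\hat k_\mu=2\sin(k_\mu/2)$. It occurs in the three-loop beta function of the lattice $O(N)$ model (\cite{FT}, \cite{CP}). It has been computed to high precision \cite{Shin}, but as far as we know it has not been identified.

In this paper we determine the nature of all the integrals (\ref{eq I}).

\begin{thm}\label{main thm}
Assume that $P$ has rational coefficients and that the integral (\ref{eq I}) converges absolutely. Then
\begin{equation*}
I\in\Q+\Q\,\frac1\pi+\Q\,\frac1{\pi^2}.
\end{equation*}
\end{thm}

Products of two one-loop integrals show that the space on the right cannot be made smaller. The theorem rests on a special property of the curve $\Delta=0$ in $(\C^\times)^2$: the product of three of its smooth points is never the identity.

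The last section contains examples. In particular, we prove there the following identity.

\begin{thm}\label{thm G1}
We have $G_1=\dfrac1{48}+\dfrac1{4\pi^2}$.
\end{thm}

\section{Kenyon's contour integrals}

In this section we write the potential kernel as an integral on the curve $\Delta=0$, and we embed it in a module of discrete harmonic functions. Formulas of this kind are due to Kenyon \cite{Ken}, and multivalued functions defined sector by sector appear in the discrete logarithm of Bobenko, Mercat and Suris \cite{BMS}. The path of integration is the one which Deninger \cite{Den} attaches to a Laurent polynomial in the study of Mahler measures.

We identify $x=(x_1,x_2)\in\Z^2$ with $z=x_1+ix_2$. We put $F=\Q(i)$ and
\begin{equation*}
W_n=F+F\pi+\cdots+F\pi^n.
\end{equation*}
The potential kernel is
\begin{equation*}
a(x)=4\int\frac{1-e^{ip\cdot x}}{\Delta(p)}\,dp.
\end{equation*}

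Consider the rational functions
\begin{equation*}
X(t)=\frac{t^2-2t+2}{t^2+2t+2},\qquad Y(t)=X(it),\qquad e_x=X^{x_1}Y^{x_2}.
\end{equation*}
They satisfy
\begin{equation}\label{eq XY}
\begin{aligned}
X+\frac1X&=2+\frac{16t^2}{t^4+4},&\qquad X-\frac1X&=-\frac{8t(t^2+2)}{t^4+4},\\
Y+\frac1Y&=2-\frac{16t^2}{t^4+4},& Y-\frac1Y&=\frac{8it(t^2-2)}{t^4+4}.
\end{aligned}
\end{equation}
Thus $(X,Y)$ parametrizes the curve $\Delta=0$, and the values $t=0,\infty$ correspond to its node $(1,1)$. The zeros and poles of $e_x$ are among the four points $\zeta=\pm1\pm i$, and its order at $\zeta$ is $\real(\zeta z)$. Replacing $t$ by $-it$ in $e_x$ amounts to replacing $z$ by $-iz$, and replacing $t$ by $2/t$ amounts to replacing $z$ by $\zb$.

For $\nu\in\Z$, let $\Gamma_\nu$ be the ray $i^{-\nu}\R_{>0}$, oriented from $0$ to $\infty$.

\begin{lem}\label{lem a}
If $\real(i^{-\nu}z)\geq0$, then $\pi a(x)=\int_{\Gamma_\nu}(1-e_x)\frac{dt}t$.
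\end{lem}

\begin{proof}
By symmetry we may take $\nu=0$, so that $x_1\geq0$. Define $\omega\geq0$ by $\cosh\omega=2-\cos p_2$. Integrating with respect to $p_1$ by residues gives
\begin{equation*}
a(x)=\frac2\pi\int_0^{2\pi}\frac{1-e^{-\omega x_1+ip_2x_2}}{2\sinh\omega}\,dp_2.
\end{equation*}
When $t$ runs through $\Gamma_0$, we have $0<X<1$ and $Y$ goes once around the unit circle. Put $Y=e^{ip_2}$, so that $X=e^{-\omega}$. From $dY/Y=-4i(t^2+2)\,dt/(t^4+4)$ and (\ref{eq XY}) we obtain
\begin{equation}\label{eq measure}
\frac{|dp_2|}{2\sinh\omega}=\frac{dt}{2t},
\end{equation}
which proves the lemma.
\end{proof}

Let $R=F[t,t^{-1},(t^4+4)^{-1}]$. For $r\in R$, we denote by $c_0(r)$ and $c_\infty(r)$ the constant terms of the Laurent expansions of $r$ at $0$ and $\infty$. Since $X$ and $Y$ equal $1$ at these two points, $c_0(re_x)$ and $c_\infty(re_x)$ are polynomials in $x$ with coefficients in $F$.

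\begin{definition}
On $\Gamma_\nu$, let $L_\nu(t)=\log(|t|/\sqrt2)-\nu\pi i/2$. Near each end of $\Gamma_\nu$, a primitive of $r\,dt/t$ is the sum of a multiple of $L_\nu$ and of a Laurent series. The \emph{regularized integral} $\int^*_{\Gamma_\nu}r\,dt/t$ is the constant term of the series at $\infty$ minus the constant term of the series at $0$.
\end{definition}

It agrees with the usual integral when the latter converges.

\begin{definition}
Let $\HH$ be the $R$-module $R\oplus R$. To $h=(r,r')\in\HH$ and $\nu\in\Z$ we attach the function on $\Z^2$
\begin{equation*}
h^{(\nu)}(x)=\int^*_{\Gamma_\nu}r\,e_x\frac{dt}t+\pi\,c_0(r'e_x).
\end{equation*}
\end{definition}

Multiplying $h$ by $X$ or $Y$ translates the argument of $h^{(\nu)}$ by $(1,0)$ or $(0,1)$. In particular $h^{(\nu)}$ is harmonic on the whole of $\Z^2$. The element $(0,1)$ gives the constant function $\pi$. By Lemma \ref{lem a}, the element $(-1,0)$ gives a function equal to $\pi a$ on the half-plane $\real(i^{-\nu}z)\geq0$.

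\begin{lem}\label{lem jumps}
Let $h\in\HH$ and $\zeta_\nu=i^{-\nu}(1-i)$.
\begin{enumerate}
\item[(a)] We have $h^{(\nu)}(x)\in W_1$ and $h^{(\nu)}(x)-h^{(\nu')}(x)\in F\pi$ for all $\nu,\nu',x$.
\item[(b)] We have $h^{(\nu)}(x)=h^{(\nu+1)}(x)$ whenever $\real(\zeta_\nu z)$ is large enough.
\item[(c)] The function $h^{(\nu+4)}-h^{(\nu)}$ belongs to $\pi F[x_1,x_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $re_x\,dt/t$ is an $F$-linear combination of forms $dG$ with $G\in R$, of $dt/t$, and of the four forms $dt/(t-\zeta)$. The regularized integral of $dG$ lies in $F$ and does not depend on $\nu$. That of $dt/t$ is zero. The function $\log(1-t/\zeta)$ vanishes at $0$, and since $|\zeta|=\sqrt2$ it equals $L_\nu(t)+\lambda\pi i+O(1/t)$ at $\infty$ for some $\lambda\in\Q$. This proves (a).

The only possible pole between $\Gamma_\nu$ and $\Gamma_{\nu+1}$ is $\zeta_\nu$, and $re_x$ is regular there if $\real(\zeta_\nu z)$ is large. The primitive then extends to the sector bounded by the two rays, while $L_\nu$ continues to $L_{\nu+1}$. This proves (b).

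Finally $L_\nu=L_{\nu+4}+2\pi i$, so the difference in (c) is $2\pi i\,(c_\infty(re_x)-c_0(re_x))$.
\end{proof}

\section{Determining the behaviour at infinity}

In this section we describe $h^{(\nu)}(x)$ for large $x$, first in a sector and then along the diagonal. For the potential kernel itself, a full asymptotic expansion is given in \cite{FU}.

Let $\gamma$ be Euler's constant, and let $\ell=\log(2\sqrt2\,z)+\gamma$, a function on the universal cover of $\C^\times$. We work in the ring
\begin{equation*}
\mathcal A=F[z^{\pm1},\zb^{\pm1},\ell,\lb,\pi].
\end{equation*}
Its monomials are linearly independent over $F$, even as functions on a sector. The \emph{degree} of a monomial is its total degree in $z,\zb$, and its \emph{weight} is its total degree in $\ell,\lb,\pi$. By a \emph{series} we mean a formal sum $\sum_{d\leq d_0}A_d$ with $A_d\in\mathcal A$ homogeneous of degree $d$.

\begin{definition}
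A series is \emph{$n$-admissible} if all its monomials have weight at most $n$, and if those of weight $n$ contain no negative power of $z$ or $\zb$.
\end{definition}

This property is preserved by the derivations $\partial_\mu=\partial/\partial x_\mu$ and by multiplication by $F[x_1,x_2]$. A product of three $1$-admissible series is $3$-admissible.

\begin{pro}\label{pro sector}
For every $h\in\HH$ there is a $1$-admissible series which, for each $\nu$, is the asymptotic expansion of $h^{(\nu)}$ in the sector $|\arg z-\nu\pi/2|\leq\pi/3$ of the universal cover.
\end{pro}

\begin{proof}
We may assume $h=(r,0)$. On $\Gamma_\nu$ we have $|e_x(t)|=X(|t|)^{\real(i^{-\nu}z)}$, and $\real(i^{-\nu}z)\geq|z|/2$ in the sector. Hence the range $|z|^{-1/3}\leq|t|\leq2|z|^{1/3}$ contributes $O(\exp(-c|z|^{2/3}))$ for some $c>0$.

Since $\log X=-2t+O(t^3)$, we may write near $t=0$
\begin{equation*}
r\,e_x=e^{-2zt}\sum_{n\geq-n_0}q_n(x)\,t^n,\qquad q_n\in F[x_1,x_2],\quad\deg q_n\leq\frac{n+n_0}3.
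\end{equation*}
The function $t^{n_0}re_xe^{2zt}$ is bounded on the disc $|t|\leq2|z|^{-1/3}$, uniformly for large $z$. By Cauchy's estimates, the terms with $n\geq M\geq1$ contribute $O(|z|^{(n_0-2M)/3})$ to the integral over $|t|\leq|z|^{-1/3}$. Each of the other terms may be integrated up to $\infty$ with an exponentially small error. With our regularization at $0$, the integral of $t^{n-1}e^{-2zt}$ along $\Gamma_\nu$ is
\begin{equation*}
\frac{(n-1)!}{(2z)^n}\quad\text{if }n\geq1,\qquad\qquad\frac{(-2z)^m}{m!}\Bigl(\sum_{j=1}^m\frac1j-\ell\Bigr)\quad\text{if }n=-m\leq0.
\end{equation*}
The second formula is the expansion of the incomplete Gamma function at $0$, combined with $\log(2zt)+\gamma=\ell+L_\nu(t)$. So the end $t=0$ contributes a $1$-admissible series which does not depend on $\nu$. The substitution $t\mapsto2/t$ treats the other end, with $\zb$ and $\lb$ in place of $z$ and $\ell$.
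\end{proof}

Along the diagonal we need exact formulas. Put
\begin{equation*}
\rho_n=\frac1{2n+1},\qquad O_n=\sum_{j=0}^{n-1}\rho_j,\qquad T_n=\int_0^1\frac{V^{2n}\,dV}{1+V^2},\qquad S_n=\sum_{j\geq n}\rho_j^2.
\end{equation*}
We have $T_0=\pi/4$, $T_{n+1}=\rho_n-T_n$ and $S_0=\pi^2/8$. Let $\mathcal S$ be the $F[n]$-module of sequences, defined for large $n$, which is generated by $1$, $\pi$, $O_n$, $T_n$ and the $\rho_{n+j}$ with $j\in\Z$.

\begin{pro}\label{pro diagonal}
For every $h\in\HH$, the sequence $h^{(0)}(n,n)$ belongs to $\mathcal S$.
\end{pro}

\begin{proof}
Again let $h=(r,0)$. The function $V=(\zeta_0-t)/(\zeta_0+t)$ satisfies $V^2=XY$, and $r\,dt/t=g(V)\,dV$ with $g\in F(V)$ regular outside $\{0,\infty,\pm1,\pm i\}$. For large $n$ the form $V^{2n}g\,dV$ is regular at $V=0$. We may then move $\Gamma_0$ to the ray through $\zeta_0$, which $V$ maps onto the interval $(-1,1)$.

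For $G\in R$ we have $V^{2n}dG=d(V^{2n}G)-2nV^{2n-1}G\,dV$, and the regularized integral of $d(V^{2n}G)$ lies in $F[n]$. This lowers the order of the multiple poles at $\pm1,\pm i$. It is therefore enough to treat $g=V^j$ and $g=V^\epsilon/(1\pm V^2)$ with $\epsilon\in\{0,1\}$.

Up to sign, $g=V^j$ gives $0$ or $2\rho_{n+j/2}$ according as $j$ is odd or even, and $g=V^\epsilon/(1+V^2)$ gives $0$ or $2T_n$. In the remaining case we write
\begin{equation*}
\frac{V^{2n+\epsilon}}{1-V^2}=\frac{V^\epsilon}{1-V^2}-\sum_{j=0}^{n-1}V^{2j+\epsilon}.
\end{equation*}
The first term gives a constant in $W_1$ by Lemma \ref{lem jumps}(a), and the sum gives $0$ or $\pm2O_n$.
\end{proof}

\begin{definition}
Let $\Lambda_N=\log(4N)+\gamma$. A sequence indexed by $N$ is \emph{tame} if it has the form $\Pi(N,\Lambda_N,\pi)+o(1)$, where $\Pi$ is a polynomial over $F$ of total degree at most $2$ in its last two variables.
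\end{definition}

The sequences $N^i\Lambda_N^j$ have distinct orders of growth. Hence \emph{the limit of a convergent tame sequence lies in $W_2$}.

\begin{lem}\label{lem sums}
If $u,v\in\mathcal S$ are defined for $n\geq n_0$, then $\sum_{n=n_0}^{N-1}u_nv_n$ is tame.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the $F$-vector space spanned by $S_n$ and by the products of two elements of $\mathcal S$. Its elements take their values in $W_2$. They are tame, because $O_N-\frac12\Lambda_N$, $T_N$ and $S_N$ have asymptotic expansions in $\Q[[1/N]]$. So it suffices to show that $uv$ lies in the space $\mathcal D$ of differences $\nabla b=b_{n+1}-b_n$ with $b\in\mathcal B$.

The space $\mathcal D$ contains the polynomials, as well as $\rho_n=\nabla O$, $\rho_n^2=-\nabla S$ and their translates. Thus it contains every rational function over $F$ whose finite poles lie in $\frac12+\Z$ and have order at most $2$.

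Let $w$ be one of the sequences $\pi$, $O$, $T$. It satisfies $w_{n+1}=\varepsilon w_n+\kappa\rho_n$ with $\varepsilon=\pm1$ and $\kappa\in\{0,1\}$. Modulo $\mathcal D$ we get $w_n\rho_{n+j}\equiv w_{n-j}\rho_n\equiv\pm w_n\rho_n$. The last sequence lies in $\mathcal D$, since $\pi\rho_n=\nabla(\pi O)$ and $\nabla(w^2)=2\varepsilon w_n\rho_n+\rho_n^2$ for $w=O,T$.

Finally let $f\in F[n]$, and let $w'$ be a second sequence among $\pi,O,T$, with sign $\varepsilon'$. Choose $g\in F[n]$ such that $\varepsilon g(n+1)-g(n)=f(n)$. Then $\nabla(gw)-fw$ is a rational function of the above kind, so $fw\in\mathcal D$. Choose instead $g$ such that $\varepsilon\varepsilon'g(n+1)-g(n)=f(n)$. Then $\nabla(gww')-fww'$ is a combination of sequences already treated, so $fww'\in\mathcal D$. These sequences span all the products $uv$.
\end{proof}

\section{A cubic conservation law}

In this section we show that a product of three of our harmonic functions is a discrete divergence. The link between resonances and conservation laws is familiar in the theory of nonlinear waves, see Zakharov and Schulman \cite{ZS}.

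Tensor products are taken over $F$. We view $R^{\otimes3}$ as a ring of functions of $t_1,t_2,t_3$, and we put $\mathbf X=X(t_1)X(t_2)X(t_3)$ and $\mathbf Y=Y(t_1)Y(t_2)Y(t_3)$.

\begin{lem}\label{lem resonance}
The elements $\mathbf X-1$ and $\mathbf Y-1$ generate the unit ideal of $R^{\otimes3}$.
\end{lem}

\begin{proof}
By the Nullstellensatz, it is enough to show that $\mathbf X=\mathbf Y=1$ has no complex solution with $t_j\neq0$ and $t_j^4\neq-4$. We have $X=UV$ and $Y=V/U$, where
\begin{equation*}
U=\frac{1+i-t}{1+i+t},\qquad V=\frac{1-i-t}{1-i+t}.
\end{equation*}
A solution would satisfy $\prod_jU(t_j)=\prod_jV(t_j)=\varepsilon$ with $\varepsilon=\pm1$. In other words,
\begin{equation*}
\prod_j(\zeta-t_j)=\varepsilon\prod_j(\zeta+t_j)\qquad\text{for }\zeta=1+i\text{ and }\zeta=1-i.
\end{equation*}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $t_j$. If $\varepsilon=1$, then $\zeta^2\sigma_1+\sigma_3=0$ for both values $\zeta^2=\pm2i$, so that $t_1t_2t_3=0$. If $\varepsilon=-1$, then $\zeta^2+\sigma_2=0$ for both values, which is absurd.
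\end{proof}

Let $\mathcal M=F[x_1,x_2]\otimes\HH^{\otimes3}$. To an element $m$ of $\mathcal M$ we attach functions $m^{(\nu)}$ on $\Z^2$ by linearity, starting from
\begin{equation*}
(f\otimes h_1\otimes h_2\otimes h_3)^{(\nu)}=f\,h_1^{(\nu)}h_2^{(\nu)}h_3^{(\nu)}.
\end{equation*}
By Lemma \ref{lem jumps}(a), we have
\begin{equation}\label{eq contact}
m^{(\nu)}(x)-m^{(\nu')}(x)\in\pi W_2\qquad(m\in\mathcal M,\ x\in\Z^2).
\end{equation}
Let $\tau_1,\tau_2$ denote translation of the argument by $(1,0)$ and $(0,1)$. They act on $\mathcal M$ by $\tau_1(f\otimes w)=\tau_1f\otimes\mathbf Xw$ and $\tau_2(f\otimes w)=\tau_2f\otimes\mathbf Yw$, and this action commutes with $m\mapsto m^{(\nu)}$. For a pair $J=(J_1,J_2)$ we write
\begin{equation*}
\dv J=(\tau_1-1)J_1+(\tau_2-1)J_2.
\end{equation*}

\begin{pro}\label{pro div}
Every element of $\mathcal M$ is of the form $\dv J$ with $J\in\mathcal M^2$.
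\end{pro}

\begin{proof}
We treat $f\otimes w$ by induction on the degree of $f$, the case $f=0$ being trivial. By Lemma \ref{lem resonance}, we can write $w=(\mathbf X-1)w_1+(\mathbf Y-1)w_2$. Now
\begin{equation*}
f\otimes(\mathbf X-1)w_1=(\tau_1-1)(\tau_1^{-1}f\otimes w_1)-(f-\tau_1^{-1}f)\otimes w_1,
\end{equation*}
and $f-\tau_1^{-1}f$ has smaller degree than $f$. The term with $w_2$ is handled in the same way.
\end{proof}

\section{Stokes' formula}

In this section we sum cubic expressions in the potential kernel. As in the proof of Riemann's bilinear relations, we cut the plane into pieces and apply Stokes' formula to each of them. Apart from finitely many terms, only one cut and the boundary at infinity will contribute.

\begin{thm}\label{thm sums}
Let $\Phi$ be a $\Q$-linear combination of functions
\begin{equation*}
x\mapsto x_1^ix_2^j\,a(x+u_1)\cdots a(x+u_d)\qquad(i,j\geq0,\quad0\leq d\leq3,\quad u_1,\ldots,u_d\in\Z^2).
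\end{equation*}
If $\sum_{x\in\Z^2}|\Phi(x)|<\infty$, then $\sum_{x\in\Z^2}\Phi(x)\in\Q+\Q\pi^{-1}+\Q\pi^{-2}$.
\end{thm}

Let $\Phi$ be as in the theorem. For $1\leq\nu\leq4$, let $Q_\nu$ be the set of $x\neq0$ such that $-\frac\pi4<\arg(i^{-\nu}z)\leq\frac\pi4$, and add the origin to $Q_4$. We write $\pi^3\Phi$ as a combination of products of three factors $\pi a(x+u)$ or $\pi$, and we replace these factors by the elements $(-e_u,0)$ and $(0,1)$ of $\HH$. This gives an element of $\mathcal M$, which we write as $\dv J$ by Proposition \ref{pro div}. By Lemmas \ref{lem a} and \ref{lem jumps}(a), we have
\begin{equation}\label{eq Phi}
\pi^3\Phi(x)-\dv J^{(\nu)}(x)\in\pi W_2,
\end{equation}
and this difference vanishes for all but finitely many $x\in Q_\nu$.

We first show that $J$ has an approximate potential near infinity.

\begin{lem}\label{lem potential}
There exists $\Psi\in\mathcal A$ of weight at most $3$ such that, in each sector $|\arg z-\nu\pi/2|\leq\pi/3$,
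\begin{equation*}
J_1^{(\nu)}=(\tau_2-1)\Psi+O(|z|^{-3/2}),\qquad J_2^{(\nu)}=-(\tau_1-1)\Psi+O(|z|^{-3/2}).
\end{equation*}
\end{lem}

\begin{proof}
By Proposition \ref{pro sector}, $J_\mu^{(\nu)}$ has a $3$-admissible expansion $\widetilde J_\mu$ which does not depend on $\nu$. On series, $\tau_\mu$ acts as $\exp\partial_\mu$. The series $\dv\widetilde J$ is the expansion of $\pi^3\Phi$ in each $Q_\nu$. If its leading homogeneous term had degree $\geq-2$, we would have $|\Phi(x)|\gg|z|^{-2}$ for large $x$ in some open sector, and $\Phi$ would not be summable. Hence $\dv\widetilde J$ only has terms of degree $\leq-3$.

The operator $D_\mu=(\exp\partial_\mu-1)/\partial_\mu$ is invertible on series. Put $K_1=D_2^{-1}\widetilde J_1$ and $K_2=D_1^{-1}\widetilde J_2$. These series are $3$-admissible, and $\dv\widetilde J=D_1D_2(\partial_1K_1+\partial_2K_2)$. Let $K_\mu^+\in\mathcal A$ be the sum of the terms of $K_\mu$ of degree $\geq-1$. Then the form
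\begin{equation*}
\eta=K_1^+\,dx_2-K_2^+\,dx_1
\end{equation*}
is closed.

Decompose $\eta$ into forms $\eta_{jk}=z^j\zb^k(A\,d\ell+B\,d\lb)$ with $A,B\in F[\ell,\lb,\pi]$. Each of them is closed. If $j\neq0$, the Lie derivative along $z\,\partial/\partial z$ acts on the coefficients as $j+\partial/\partial\ell$. This operator has an inverse which does not increase the weight, so Cartan's formula gives a primitive of $\eta_{jk}$ of weight at most $3$. The same holds if $k\neq0$. The form $\eta_{00}$ comes from terms of degree $-1$ in $K_\mu$, so by admissibility its coefficients $A$ and $B$ have weight at most $2$. It therefore has a primitive in $F[\ell,\lb,\pi]$ of weight at most $3$.

Thus $\eta=d\Psi$ with $\Psi$ of weight at most $3$. The series $(\tau_2-1)\Psi=D_2K_1^+$ and $-(\tau_1-1)\Psi=D_1K_2^+$ agree with $\widetilde J_1$ and $\widetilde J_2$ in degrees $\geq-1$, and the lemma follows.
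\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sums}]
Let $B_N=[-N,N]^2\cap\Z^2$. We regard $J_1(x)$ as a flow along the edge from $x-(1,0)$ to $x$, and $J_2(x)$ as a flow along the edge from $x-(0,1)$ to $x$. The sum of $\dv J^{(\nu)}$ over $Q_\nu\cap B_N$ is the total flow of $J^{(\nu)}$ out of this set. By (\ref{eq Phi}), for large $N$, the quantity $\pi^3\sum_{x\in B_N}\Phi(x)$ is the sum of these four flows and of a constant in $\pi W_2$. We distinguish three kinds of edges.

Consider first the edges at the origin, and the edges between $Q_\nu$ and $Q_{\nu+1}$ with $1\leq\nu\leq3$. Each of them contributes the difference between two branches of $J$. Along the line separating $Q_\nu$ from $Q_{\nu+1}$ we have $\real(\zeta_\nu z)\to+\infty$. By Lemma \ref{lem jumps}(b), only finitely many of these differences are nonzero. By (\ref{eq contact}), their sum is a constant in $\pi W_2$.

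Next, the edges between $Q_4$ and $Q_1$ join $(n,n+1)$ to $(n,n)$ and to $(n+1,n+1)$, with $n<N$. Up to a constant in $\pi W_2$, they contribute
\begin{equation}\label{eq cut}
\sum_{n=n_0}^{N-1}\bigl(m^{(4)}-m^{(1)}\bigr)(n,n),\qquad m=\tau_2J_2-\tau_1\tau_2J_1\in\mathcal M,
\end{equation}
where $n_0$ is a large fixed integer. For $h\in\HH$ and large $n$, Lemma \ref{lem jumps} gives $h^{(1)}(n,n)=h^{(0)}(n,n)$ and $h^{(4)}(n,n)=h^{(0)}(n,n)+\pi f(n)$ with $f\in F[n]$. When we expand the products, the terms with three factors $h^{(0)}$ cancel. By Proposition \ref{pro diagonal}, the summand in (\ref{eq cut}) is therefore $\pi$ times a sum of products of two elements of $\mathcal S$. By Lemma \ref{lem sums}, the sum (\ref{eq cut}) is $\pi$ times a tame sequence.

There remain the $O(N)$ edges leaving $B_N$. By Lemma \ref{lem potential}, up to $O(N^{-1/2})$, their contribution is a telescoping sum of increments of $\Psi$ along a counterclockwise square contour. This contour starts and ends at $z_N=N+i(N+1)$, and $\arg z$ increases by $2\pi$ along it. The result is the value at $z_N$ of
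\begin{equation*}
\Psi|_{\ell\mapsto\ell+2\pi i,\ \lb\mapsto\lb-2\pi i}-\Psi,
\end{equation*}
which is $\pi$ times an element of $\mathcal A$ of weight at most $2$. At $z_N$, the difference $\ell-\Lambda_N-\pi i/4$ is a power series in $1/N$ over $F$. So this contribution is also $\pi$ times a tame sequence.

We have shown that $\pi^2\sum_{x\in B_N}\Phi(x)$ is tame. Since it converges, its limit lies in $W_2$. We conclude by taking real parts.
\end{proof}

\section{Proof of the main theorem}

It remains to write the integral (\ref{eq I}) as a sum over $\Z^2$. Let $\mathfrak m$ be the ideal of $\Q[e^{\pm ip_1},e^{\pm ip_2}]$ consisting of the elements vanishing at $p=0$. For an integrable function $f$, put $\widehat f(x)=\int f(p)e^{ip\cdot x}\,dp$.

\begin{lem}\label{lem one loop}
Let $n\geq1$ and $P\in\mathfrak m^{2n-1}$. Then $f=P/\Delta^n$ belongs to $L^{3/2}$, and $\widehat f$ is a $\Q[x_1,x_2]$-linear combination of translates of $a$.
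\end{lem}

\begin{proof}
The first assertion follows from $f=O(1/|p|)$. If $n=1$ and $P=\sum_uc_ue^{ip\cdot u}$, then $\sum_uc_u=0$ and $\widehat f(x)=-\frac14\sum_uc_u\,a(x+u)$.

Let $n\geq2$ and $\theta_\mu=-i\,\partial/\partial p_\mu$. The elements $\theta_1\Delta$ and $\theta_2\Delta$ define four reduced points, and $\Delta$ vanishes at only one of them. Hence $\mathfrak m=(\Delta,\theta_1\Delta,\theta_2\Delta)$, and $P=P_0\Delta+P_1\theta_1\Delta+P_2\theta_2\Delta$ with $P_0,P_1,P_2\in\mathfrak m^{2n-2}$. We have
\begin{equation*}
(n-1)\frac{P_\mu\,\theta_\mu\Delta}{\Delta^n}=\frac{\theta_\mu P_\mu}{\Delta^{n-1}}-\theta_\mu\Bigl(\frac{P_\mu}{\Delta^{n-1}}\Bigr).
\end{equation*}
Since $P_\mu/\Delta^{n-1}$ is bounded, integration by parts produces no boundary term at $p=0$, and $\theta_\mu$ multiplies its Fourier coefficients by $-x_\mu$. The numerators $P_0$, $P_\mu$ and $\theta_\mu P_\mu$ all lie in $\mathfrak m^{2n-3}$, so we conclude by induction.
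\end{proof}

We shall use the following result of Conca and Herzog.

\begin{thm}[{\cite[Lemma 3.2]{CH}}]\label{thm CH}
Let $\mathfrak a_1,\ldots,\mathfrak a_d$ be ideals generated by linear forms in a polynomial ring over $\C$. Then
\begin{equation*}
\mathfrak a_1\cdots\mathfrak a_d=\bigcap_A\Bigl(\sum_{j\in A}\mathfrak a_j\Bigr)^{|A|},
\end{equation*}
where $A$ runs through the non-empty subsets of $\{1,\ldots,d\}$.
\end{thm}

\begin{pro}\label{pro factor}
Under the assumptions of Theorem \ref{main thm}, $P$ is a finite sum of products $P_1(p)P_2(q)P_3(-p-q)$ with $P_j\in\mathfrak m^{2n_j-1}$.
\end{pro}

\begin{proof}
In the ring of Laurent polynomials in four variables over $\Q$, let $I_1,I_2,I_3$ be the ideals of the subtori $p=0$, $q=0$ and $p+q=0$. Any two of them add up to the ideal $\mathfrak M$ of the origin. Put $m_j=2n_j-1$. We have to prove that $P\in I_1^{m_1}I_2^{m_2}I_3^{m_3}$, and we may assume $P\neq0$.

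Let $d$ be the order of vanishing of $P$ along $p=0$. For $q$ in a suitable open set and small $p$ in a suitable open cone, the integrand of (\ref{eq I}) has absolute value $\gg|p|^{d-2n_1}$. Convergence forces $d\geq m_1$. By symmetry $P\in I_j^{m_j}$ for each $j$. The same argument in an open cone of $\R^4$ shows that the order $d'$ of $P$ at the origin satisfies $d'-2(n_1+n_2+n_3)>-4$. Therefore
\begin{equation*}
P\in I_1^{m_1}\cap I_2^{m_2}\cap I_3^{m_3}\cap\mathfrak M^{m_1+m_2+m_3}.
\end{equation*}

We claim that this intersection equals $I_1^{m_1}I_2^{m_2}I_3^{m_3}$. By faithful flatness, this can be checked in the completed local rings at complex points. Away from the origin at most one $I_j$ is a proper ideal, and the claim is clear. At the origin the completed ring is $\C[[p_1,p_2,q_1,q_2]]$, where the $I_j$ are generated by linear forms. The claim then follows from Theorem \ref{thm CH}, applied to the family in which $I_j$ is repeated $m_j$ times.
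\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By Proposition \ref{pro factor}, we may assume that the integrand is $f_1(p)f_2(q)f_3(-p-q)$, where each $f_j$ is as in Lemma \ref{lem one loop}. We have
\begin{equation*}
\iint f_1(p)f_2(q)f_3(-p-q)\,dp\,dq=\sum_{x\in\Z^2}\widehat f_1(x)\widehat f_2(x)\widehat f_3(x).
\end{equation*}
Indeed, this holds for trigonometric polynomials, and both sides are continuous trilinear forms on $L^{3/2}$. For the left side this is Young's inequality. For the right side it follows from the Hausdorff--Young inequality, which gives $\widehat f_j\in\ell^3(\Z^2)$ and so also shows that the sum converges absolutely. By Lemma \ref{lem one loop}, the function $\Phi=\widehat f_1\widehat f_2\widehat f_3$ satisfies the assumptions of Theorem \ref{thm sums}, and we are done.
\end{proof}

\begin{remark}
Proposition \ref{pro factor} holds with the same proof over any subfield $E$ of $\C$. By linearity, if $P$ has coefficients in $E$, then an absolutely convergent integral (\ref{eq I}) lies in $E+E\pi^{-1}+E\pi^{-2}$.
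\end{remark}

\begin{remark}
Lemma \ref{lem resonance} has no analogue for four factors, since the curve is stable under inversion. It also fails for the triangular lattice. The corresponding curve is stable under the automorphism $(X,Y)\mapsto(Y,1/XY)$, and the product of the three points of any orbit is the identity.
\end{remark}

\begin{question}
Which numbers span the convergent two-loop integrals of the triangular lattice?
\end{question}

\section{Examples}

For particular numerators, it is quicker to apply the parametrization of Section 1 to one of the two loops. We work this out for the constant $G_1$, and then give an application of Theorem \ref{thm sums} to domino tilings.

\subsection{The inner loop}

For $k\in(0,2\pi)^2$, let
\begin{equation*}
B(k)=\int\frac{\Delta(p)+\Delta(k-p)-\Delta(k)}{\Delta(p)\Delta(k-p)}\,dp.
\end{equation*}
The numerator vanishes at $p=0$ and $p=k$, so the integral converges absolutely. Put $s_\mu=\sin(k_\mu/2)$, $c_\mu=\cos(k_\mu/2)$, $s=s_1+is_2$ and
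\begin{equation*}
\sigma=c_1+c_2,\qquad\delta=c_1-c_2,\qquad u=\frac\sigma{\sqrt2\,|s|},\qquad v=\frac\delta{\sqrt2\,|s|}.
\end{equation*}

\begin{pro}\label{pro bubble}
We have $\pi B(k)=\varphi(u)+\varphi(v)$, where $\varphi(u)=\dfrac{u\arsinh u}{\sqrt{1+u^2}}$.
\end{pro}

\begin{proof}
Fix $p_2\neq0,k_2$, and define $\omega,\omega'>0$ by $\cosh\omega=2-\cos p_2$ and $\cosh\omega'=2-\cos(k_2-p_2)$. In the variable $e^{ip_1}$, the integrand has two simple poles in the unit disc, namely $e^{-\omega}$ and $e^{ik_1-\omega'}$. After the substitution $p_2\mapsto k_2-p_2$, the contribution of the second pole is the complex conjugate of that of the first. Using (\ref{eq measure}), we get
\begin{equation*}
B(k)=\frac1{2\pi}\real\int_0^\infty\Bigl(1-\frac{\Delta(k)}{\Delta(k-p)}\Bigr)\frac{dt}t,\qquad(e^{ip_1},e^{ip_2})=(X(t),Y(t)).
\end{equation*}
We have $\Delta(k)=4|s|^2$. By (\ref{eq XY}),
\begin{align*}
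\tfrac14(t^4+4)\,\Delta(k-p)&=|s|^2(t^4+4)+8(s_1^2-s_2^2)t^2-4is_1c_1t(t^2+2)-4s_2c_2t(t^2-2)\\
&=(st^2-2i\sigma t+2\overline s)(\overline st^2-2i\delta t+2s),
\end{align*}
where we used $\sigma\delta=s_2^2-s_1^2$. The same relation gives
\begin{equation*}
\frac1t\Bigl(1-\frac{\Delta(k)}{\Delta(k-p)}\Bigr)=\frac{-2i\sigma}{st^2-2i\sigma t+2\overline s}+\frac{-2i\delta}{\overline st^2-2i\delta t+2s}.
\end{equation*}
The first denominator has the roots $t_\pm=i(\sigma\pm b)/s$ with $b=\sqrt{\sigma^2+2|s|^2}$. They are not real, since $s_1\neq0$. The integral of the first fraction from $0$ to $\infty$ is $\frac\sigma b(\log(-t_+)-\log(-t_-))$, whose real part is
\begin{equation*}
\frac\sigma b\log\frac{b+\sigma}{b-\sigma}=2\varphi(u).
\end{equation*}
Likewise the second fraction gives $2\varphi(v)$.
\end{proof}

\subsection{The $O(N)$ model}

We can now evaluate $G_1$.

\begin{proof}[Proof of Theorem \ref{thm G1}]
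The integrand of (\ref{eq G1}) is $O(1/(|p||q|))$, so Fubini's theorem gives
\begin{equation*}
G_1=\frac14\int\frac{s_1^4+s_2^4}{|s|^4}\,B(k)\,dk.
\end{equation*}
The map $k\mapsto(u,v)$ is a diffeomorphism from $(0,2\pi)^2$ onto the region $|2uv|<1$. Writing $A=1+u^2+v^2$, we have
\begin{equation*}
c_1=\frac{u+v}{\sqrt A},\qquad c_2=\frac{u-v}{\sqrt A},\qquad s_1^2=\frac{1-2uv}A,\qquad s_2^2=\frac{1+2uv}A.
\end{equation*}
It follows that
\begin{equation*}
\frac{s_1^4+s_2^4}{|s|^4}=\frac{1+4u^2v^2}2,\qquad dk=\frac{dc_1\,dc_2}{\pi^2s_1s_2}=\frac2{\pi^2}\cdot\frac{du\,dv}{A\sqrt{1-4u^2v^2}}.
\end{equation*}
By Proposition \ref{pro bubble} and symmetry,
\begin{equation*}
G_1=\frac2{\pi^3}\int_0^\infty\varphi(u)\,H(u)\,du,\qquad H(u)=\int_0^{1/2u}\frac{(1+4u^2v^2)\,dv}{A\sqrt{1-4u^2v^2}}.
\end{equation*}
We have $1+4u^2v^2=4u^2A+1-4u^2(1+u^2)$, and
\begin{equation*}
\int_0^{1/2u}\frac{dv}{\sqrt{1-4u^2v^2}}=\frac\pi{4u},\qquad\int_0^{1/2u}\frac{dv}{A\sqrt{1-4u^2v^2}}=\frac\pi{2(1+2u^2)\sqrt{1+u^2}}.
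\end{equation*}
With $u=\sinh\alpha$, this yields $\varphi(u)=\alpha\tanh\alpha$ and $H(u)\,du=\frac\pi2\bigl(\frac2{\cosh2\alpha}-e^{-2\alpha}\bigr)d\alpha$. Substituting $w=e^{-2\alpha}$, we obtain
\begin{equation*}
G_1=-\frac1{4\pi^2}\int_0^1\Bigl(1+\frac2{1+w}-\frac{4w}{1+w^2}\Bigr)\log w\,dw=\frac1{4\pi^2}\Bigl(1+\frac{\pi^2}6-\frac{\pi^2}{12}\Bigr)=\frac1{48}+\frac1{4\pi^2}.\qedhere
\end{equation*}
\end{proof}

According to the perturbative computations of \cite{FT} and \cite{CP}, the three-loop coefficient of the beta function of the $O(N)$ model with the standard lattice action is
\begin{equation*}
\frac{N-2}{(2\pi)^3}\Bigl[\Bigl(\frac12+\frac{\pi^2}8-4\pi^2G_1\Bigr)(N-2)+1+\frac\pi2-\frac{5\pi^2}{24}\Bigr].
\end{equation*}
By Theorem \ref{thm G1}, this coefficient is equal to
\begin{equation*}
\frac{N-2}{(2\pi)^3}\Bigl[\Bigl(\frac{\pi^2}{24}-\frac12\Bigr)(N-2)+1+\frac\pi2-\frac{5\pi^2}{24}\Bigr].
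\end{equation*}

\subsection{Domino tilings}

Up to a choice of signs, the coupling function of the uniform domino tiling of the plane \cite{Ken2} is
\begin{equation*}
C(x)=\int\frac{e^{ip\cdot x}\,dp}{2i\sin p_1+2\sin p_2}=\int\frac{2\sin p_2-2i\sin p_1}{\Delta(2p)}\,e^{ip\cdot x}\,dp.
\end{equation*}
Averaging the last integrand over the translations by $\pi\Z^2$ shows that, for fixed $u$, the function $y\mapsto C(2y+u)$ is a multiple, by an element of $\Q(i)$, of the difference of two translates of $a$. Such a difference lies in $\ell^3(\Z^2)$. We may therefore apply Theorem \ref{thm sums} on each coset of $2\Z^2$. For all $u_1,u_2,u_3\in\Z^2$, we find
\begin{equation*}
\sum_{x\in\Z^2}C(x+u_1)\,C(x+u_2)\,C(x+u_3)\in\Q(i)+\Q(i)\,\frac1\pi+\Q(i)\,\frac1{\pi^2}.
\end{equation*}

\end{document}
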